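\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Continuity of planar Wasserstein barycenters inside their support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wasserstein barycenter of finitely many positive H\"older densities on planar domains has a continuous density on the whole interior of its support. It is as smooth as the data at every interior point where this density is positive. The domains need not be convex or connected. The optimality conditions form an obstacle problem for a system of Monge--Amp\`ere equations. In the interior of the support the obstacle can be ignored. There we use an identity for the area between the image of a segment and its chord, which yields a Liouville theorem with no lower bound on the density. With a version of the phantom transport identity of McCann and Rakshit, it follows that the map from a marginal to the barycenter is regular near a point exactly when its Monge--Amp\`ere measure has bounded density there. Continuity persists for general smooth twisted costs. For uniform marginals we also obtain a scale-invariant $H^1$ bound that is independent of the shapes of the domains.
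\end{abstract}
\maketitle

\section{Introduction}

The Wasserstein barycenter of probability measures $\mu_1,\dots,\mu_N$, with weights $\lambda_i>0$ summing to one, is the minimizer of $\nu\mapsto\sum_i\lambda_iW_2^2(\mu_i,\nu)$. Agueh and Carlier \cite{AC} introduced it, related it to the multi-marginal problem of Gangbo and \'Swi\k{e}ch \cite{GS}, and bounded its density in $L^\infty$. Absolute continuity and integrability have since been studied in other settings (see Kim--Pass \cite{KP}, Ma \cite{Ma}, Brizzi--Friesecke--Ried \cite{BFR} and Brizzi--Portinale \cite{BP}). Further regularity has been an open problem, because the barycenter solves an obstacle problem for a \emph{system} of Monge--Amp\`ere equations. Its support is unknown, and can be nonconvex even when the marginals have convex supports \cite{SW}. Carlier, Eichinger and Kroshnin \cite{CEK} discuss this difficulty, and obtain higher regularity after adding an entropic penalty. Our goal is to settle the interior regularity problem in the plane, without penalization.

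We write $|A|$ for Lebesgue measure, and $\p u$ and $u^*$ for the subdifferential and Legendre transform of a convex function $u$. Its Monge--Amp\`ere measure is $(\M u)(A)=|\p u(A)|$. For $a,b\in\R^2$ we put $a\wedge b=a_1b_2-a_2b_1$. The cofactor matrix of $X$ is $\cof X$.

Throughout, $N\ge2$ and $0<\alpha<1$. Each $U_i\subset\R^2$ is a bounded open set which is the interior of its closure, with $|\p U_i|=0$, and
\begin{equation}\label{data}
d\mu_i=f_i1_{U_i}\,dx,\qquad f_i\in C^\alpha(\overline{U_i}),\qquad \min_{\overline{U_i}}f_i>0.
\end{equation}
By \cite{AC}, the barycenter $\nu$ is unique and has a bounded density $\rho$. Its support $K$ is compact, and we denote the interior of $K$ by $\Omega$. By \cite[Proposition 3.8]{AC}, there are lower semicontinuous convex functions $u_i$ with $(\nabla u_i)_\#\mu_i=\nu$ whose transforms $v_i:=u_i^*$ satisfy
\begin{equation}\label{obstacle}
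\sum_{i}\lambda_iv_i(z)\le\frac{|z|^2}2\quad\text{on }\R^2,\qquad\text{with equality $\nu$-a.e.}
\end{equation}
Each $v_i$ is therefore finite and continuous, and equality holds on all of $K$. We shall see that $v_i$ is differentiable on $K$.

McCann and Rakshit \cite{MR} study the transport onto a nonconvex target by transporting the cavity of the target back to the source. They call the resulting measure the phantom mass. In the plane, its support is the closed discontinuity set inside the source. For a barycenter all $N$ transport problems share one unknown cavity, the vacuum $\{\rho=0\}$. The identity of \cite{MR}, which goes back to \cite[Lemma 4.1]{McC}, then takes the following form.

\begin{thm}[One vacuum accounts for the singular mass of every potential]\label{phantom}
Let $m_i$ be the restriction to $U_i$ of $(\nabla v_i)_\#(1_{\{\rho=0\}}\,dz)$, and let $J_i:=f_i/\rho(\nabla u_i)$. Then $m_i$ is singular with respect to Lebesgue measure, and
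\[
d\M u_i=J_i\,dx+dm_i\qquad\text{on }U_i .
\]
\end{thm}

We call $m_i$ the $i$-th \emph{phantom measure}. Points of $U_i$ outside $\spt m_i$ are sent into $\Omega$, where \eqref{obstacle} is an equality. In \cite{MR}, the absence of phantom mass leaves a single equation with a known right-hand side, to which planar strict convexity and Caffarelli's theory apply. Here it leaves the system
\begin{equation}\label{system}
f_i(\nabla v_i)\det D^2v_i=\rho\quad(1\le i\le N),\qquad\sum_i\lambda_iv_i=\frac{|z|^2}2 .
\end{equation}
Its right-hand side is unknown, merely measurable, and not bounded away from zero. Our main result shows that it has no interior singularities other than zeros of a continuous function.

\begin{thm}[Barycenters are continuous inside their support]\label{main}
Assume \eqref{data}.
\begin{enumerate}
\item[(a)] The density $\rho$ has a representative that is continuous on $\Omega$. On the open set $\mathcal R:=\{z\in\Omega:\rho(z)>0\}$ we have $v_i\in C^{2,\alpha}_\loc$, $D^2v_i>0$ and $\rho\in C^\alpha_\loc$. If in addition $f_i\in C^{k,\alpha}_\loc(U_i)$ for all $i$, then $v_i\in C^{k+2,\alpha}_\loc(\mathcal R)$ and $\rho\in C^{k,\alpha}_\loc(\mathcal R)$.
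\item[(b)] Let $z\in\p K$ satisfy $\nabla v_i(z)\in U_i$ for all $i$. Then either $\R^2\setminus K$ has positive upper Lebesgue density at $z$, or $\nu(B_r(z))=o(r^2)$ as $r\to0$.
\end{enumerate}
\end{thm}

Part (a) holds at \emph{every} point of $\Omega$, with no exceptional set and no smallness assumption. Part (b) says that, away from the boundaries of the $U_i$, a cavity cannot end in a cusp unless the density degenerates there. By Lebesgue's differentiation theorem it gives $\nu(\p K)=0$, so $\Omega$ carries all the mass.

For $N=2$ the barycenter is McCann's displacement interpolant \cite{McC}. Its regularity can then be read from that of a single Brenier map, for which see Caffarelli \cite{Caf}, Figalli \cite{Fig}, Figalli--Kim \cite{FK}, Goldman--Otto \cite{GO} and Chen--Li--Li--Liu--Wu \cite{CLLLW}. No such reduction is available for $N\ge3$, and we know of no earlier theorem giving continuity throughout $\Omega$.

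Let $\Sigma_i$ be the set of points of $U_i$ near which $u_i$ fails to be $C^2$. Theorems \ref{phantom} and \ref{main} identify this set exactly.

\begin{cor}[Relating map singularities to Monge--Amp\`ere mass]\label{sing}
For each $i$,
\[
\Sigma_i=(U_i\cap\spt m_i)\ \cup\ \Bigl\{x\in U_i:\operatorname*{ess\,lim}_{x'\to x}J_i(x')=+\infty\Bigr\}.
\]
In particular, $x\notin\Sigma_i$ if and only if $\M u_i$ has a bounded density near $x$. On $U_i\setminus\Sigma_i$, the map $\nabla u_i$ and the Gangbo--\'Swi\k{e}ch maps $\nabla v_j\circ\nabla u_i$ are local $C^{1,\alpha}$ diffeomorphisms.
\end{cor}

The examples in Section \ref{examples} show that neither set on the right can be omitted. They also show that $\rho$ can jump across $\p K$ and can vanish inside $\Omega$.

\begin{rem}[The planar mechanism]
The main new tool is an identity for the signed area enclosed by the image of a segment under $\nabla v_i$ and its chord (Lemma \ref{area}). Summing it over $i$ gives a third-order estimate that survives where $\rho$ vanishes. A logarithmic cutoff then gives an analogue for \eqref{system} of J\"orgens' theorem \cite{J} (Corollary \ref{liouville}). The passage from this Liouville theorem to regularity uses the classical blow-up and iteration scheme of Giusti--Miranda \cite{GM} and Campanato \cite{Cam}. Related iterations appear in optimal transport in \cite{DF,GO}.
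\end{rem}

\begin{rem}[General costs]
Continuity on $\Omega$ also holds for the `matching for teams' problem of Carlier and Ekeland \cite{CE}, with no Ma--Trudinger--Wang condition (Theorem \ref{costs}). This covers barycenters in the hyperbolic plane, where that condition fails \cite{Loe}.
\end{rem}

Finally, for barycenters of shapes our estimate is quantitative, and holds across the zero set of $\rho$.

\begin{thm}[Uniform marginals yield a scale-invariant gradient bound]\label{sobolev}
If every $f_i$ is constant, then $\rho\in H^1_\loc(\Omega)$. Whenever $B_R(z)\subset\Omega$ and $0<r<R$,
\[
\int_{B_r(z)}|\nabla\rho|^2\le\frac{C}{\log(R/r)},
\]
where $C$ depends only on the weights $\lambda_i$ and the areas $|U_i|$.
\end{thm}

Section \ref{proofs} contains the proofs of Theorems \ref{phantom} and \ref{main} and of Corollary \ref{sing}. General costs are treated in Section \ref{sec:costs}, and the examples in Section \ref{examples}. Theorem \ref{sobolev} is proved in Section \ref{sec:sobolev}. Section \ref{future} lists what remains open, including the case of higher dimensions.

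\section{Proofs of Theorems \ref{phantom} and \ref{main}}\label{proofs}

\subsection{Proof of Theorem \ref{phantom}}

\begin{proof}
Let $A\subset U_i$ be Borel. Since $v_i$ is differentiable a.e., the sets $\p u_i(A)$ and $\{\nabla v_i\in A\}$ agree up to a null set. The part of the latter in $\{\rho=0\}$ has measure $m_i(A)$. The remaining part has measure
\[
\int\frac{1_A(\nabla v_i)}{\rho}\,d\nu=\int_A\frac{f_i}{\rho(\nabla u_i)}\,dx,
\]
because $\nabla v_i\circ\nabla u_i$ is the identity $\mu_i$-a.e. The points $x\in U_i$ at which $u_i$ is differentiable and $\rho(\nabla u_i(x))>0$ form a set of full measure in $U_i$. No point of $\{\rho=0\}$ is sent to this set by $\nabla v_i$, so $m_i$ is singular.
\end{proof}

\subsection{Preliminary results for Theorem \ref{main}}

We begin by deriving the equations.

\begin{lem}[The system solved by the potentials]\label{pde}
Each $v_i$ is differentiable on $K$, with $\nabla v_i(K)=\overline{U_i}$. The set $D_i:=\p u_i(U_i)$ is open, and $\nabla v_i$ is a locally Lipschitz map from $D_i$ onto $U_i$. On $D:=\Omega\cup\bigcap_iD_i$ we have $v_i\in C^{1,1}_\loc$ and
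\[
f_i(\nabla v_i)\det D^2v_i=\rho\qquad\text{a.e.}
\]
\end{lem}

\begin{proof}
Fix $z\in K$. In \eqref{obstacle}, replace each $v_j$ with $j\ne i$ by a supporting plane at $z$. This shows that $v_i$ lies below a paraboloid with Hessian $I/\lambda_i$ touching it at $z$. Thus $v_i$ is differentiable at $z$. With $x=\nabla v_i(z)$, taking Legendre transforms gives
\begin{equation}\label{strong}
u_i(x')\ge u_i(x)+z\cdot(x'-x)+\tfrac{\lambda_i}2|x'-x|^2\qquad\text{for all }x'.
\end{equation}
The support of the optimal plan between $\mu_i$ and $\nu$ lies in the graph of $\p u_i$, and projects onto $\overline{U_i}$ and onto $K$. Hence $\nabla v_i(K)=\overline{U_i}$. By \eqref{strong}, $u_i-\lambda_i|x|^2/2$ is therefore convex on every disc in $U_i$.

Let $x\in U_i$ and $z\in\p u_i(x)$. Since $u_i$ is affine on the convex set $\p v_i(z)\ni x$, we get $\p v_i(z)=\{x\}$. By upper semicontinuity, $\p v_i$ sends a neighborhood of $z$ into a disc in $U_i$. So $D_i$ is open, and uniform convexity of $u_i$ on the disc makes $\nabla v_i$ Lipschitz near $z$. On a disc in $\Omega$, equality in \eqref{obstacle} shows that both $v_i$ and $|z|^2/(2\lambda_i)-v_i$ are convex. Hence $v_i\in C^{1,1}_\loc(D)$.

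Almost every $x\in\overline{U_i}$ is a differentiability point of $u_i$, and so has at most one preimage under $\nabla v_i$. For Borel $E\subset D$, the area formula now gives
\[
\nu(E)=\mu_i(\{\nabla u_i\in E\})=\mu_i(\nabla v_i(E))=\int_Ef_i(\nabla v_i)\det D^2v_i.\qedhere
\]
\end{proof}

The next lemma concerns a single function. The quantity $S$ in it is twice the signed area between the image of $[z,z+h]$ and its chord.

\begin{lem}[The area cut off by a chord]\label{area}
Let $D\subset\R^2$ be open, $w\in C^{1,1}_\loc(D)$, $\eta\in C_c^\infty(D)$ and $|h|<\dist(\spt\eta,\p D)$. For a function $F$, write $F^t(z)=F(z+th)$ and $F^+=F^1$. Set $p=\nabla w$, $X=D^2w$, and
\[
P=p^+-p,\qquad \bar d=\int_0^1\det X^t\,dt,\qquad S=\int_0^1(p^t-p)\wedge X^th\,dt .
\]
Then
\begin{equation}\label{areaid}
\int\eta\,(\cof X+\cof X^+)P\cdot P=2\int\eta\,\bar d\,h\cdot P+\int S\,\nabla\eta\wedge P .
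\end{equation}
\end{lem}

\begin{proof}
Every term converges under mollification, so we may take $w$ smooth. Note that $X^th=\p_tp^t$. Differentiating $S$ in a direction $\xi$ and integrating by parts in $t$ gives
\begin{align*}
\p_\xi S&=\int_0^1\bigl[(X^t\xi-X\xi)\wedge\p_tp^t+(p^t-p)\wedge\p_t(X^t\xi)\bigr]dt\\
&=2\int_0^1X^t\xi\wedge X^th\,dt-(X\xi+X^+\xi)\wedge P .
\end{align*}
For a symmetric $2\times2$ matrix, $X\xi\wedge Xh=(\det X)\,\xi\wedge h$ and $X\xi\wedge P=\xi\wedge(\cof X)P$. Therefore
\[
\p_\xi S=\xi\wedge V,\qquad V:=2\bar d\,h-(\cof X+\cof X^+)P .
\]
This means $V=(-\p_2S,\p_1S)$, so $V\cdot P=\nabla S\wedge P$. Since $P$ is a gradient, $\int\eta\,\nabla S\wedge P=-\int S\,\nabla\eta\wedge P$, which is \eqref{areaid}.
\end{proof}

We apply this to the system with constant coefficients. Let $\kappa_i>0$ be constants, and let $w_i\in C^{1,1}_\loc(D)$ satisfy
\begin{equation}\label{const}
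X_i:=D^2w_i\ge0,\qquad\kappa_i\det X_i=\rho\quad\text{a.e.},\qquad\sum_iw_i=\frac{|z|^2}2 .
\end{equation}
Then $0\le X_i\le I$ and $0\le\rho\le\kappa_1$. Define
\begin{align*}
R_i(z,h)&:=\nabla w_i(z+h)-\nabla w_i(z)-X_i(z)h,\\
e(z,h)&:=\sum_i\kappa_i\,\cof X_i(z)\,R_i(z,h)\cdot R_i(z,h)\ \ge0 .
\end{align*}

\begin{prop}[A third-order estimate with no lower density bound]\label{energy}
Assume \eqref{const}. If $0\le\chi\in C_c^\infty(D)$ and $0<\tau<\dist(\spt\chi,\p D)$, then
\[
\fint_{|h|=\tau}\int\chi^2e(z,h)\,dz\,dh\le C\tau^4\int\bigl(|\nabla\chi|^2+|\Delta(\chi^2)|\bigr),
\]
where $C$ depends only on the $\kappa_i$.
\end{prop}

\begin{proof}
Put $\eta=\chi^2$. Denote the left-hand side by $G(\tau)^2$ and the integral on the right by $\delta^2$.

\emph{Step 1: summing the identities.} Since $(\cof X)X=(\det X)I$,
\[
\cof X\,(P-Xh)\cdot(P-Xh)=\cof X\,P\cdot P-2\det X\,h\cdot P+\det X\,Xh\cdot h ,
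\]
and the same holds with $X^+$ in place of $X$. Insert these two formulas in \eqref{areaid} for $w=w_i$, multiply by $\kappa_i$, and sum over $i$. Each $\kappa_i\det X_i$ equals $\rho$, while $\sum_iP_i=h$ and $\sum_iX_i=I$. With $\bar\rho=\int_0^1\rho^t\,dt$, we obtain
\begin{equation}\label{key}
\int\eta\,\bigl[e(z,h)+e(z+h,-h)\bigr]
=|h|^2\int\eta\,(2\bar\rho-\rho-\rho^+)+\sum_i\kappa_i\int S_i\,\nabla\eta\wedge P_i .
\end{equation}

\emph{Step 2: the density term.} Let $\eta_s(z)$ be the mean of $\eta$ on $\p B_s(z)$. Then $\eta_s-\eta$ is the convolution of $\Delta\eta$ with the nonnegative kernel $\frac1{2\pi}\log_+(s/|z|)$, whose mass is $s^2/4$. Hence $\|\eta_s-\eta\|_{L^1}\le s^2\delta^2/4$. The mean over $|h|=\tau$ of the first term on the right of \eqref{key} is thus
\[
\tau^2\int\rho\,\Bigl[2\int_0^1(\eta_{t\tau}-\eta)\,dt-(\eta_\tau-\eta)\Bigr]\le C\delta^2\tau^4 .
\]

\emph{Step 3: the area term.} We have $p_i^t-p_i=tX_i^th-R_i(z+th,-th)$, so
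\[
S_i(z)=-\int_0^1R_i(z+th,-th)\wedge X_i^th\,dt .
\]
The Cauchy--Schwarz inequality for a form $X\ge0$ gives $(R\wedge Xh)^2\le(\cof X\,R\cdot R)(Xh\cdot h)$. Since $X_i\le I$ and $|P_i|\le|h|$, the last term of \eqref{key} is at most
\[
C\tau^2\int_0^1\int|\nabla\eta(z-th)|\,e(z,-th)^{1/2}\,dz\,dt .
\]
Now use
\[
|\nabla\eta(z-th)|\le2|\nabla\chi(z-th)|\,\bigl(\chi(z)+|\chi(z-th)-\chi(z)|\bigr),
\]
together with $\|\chi(\cdot-th)-\chi\|_{L^2}\le\tau\delta$ and the trivial bound $e(z,-th)\le C\tau^2$. The inner integral is then at most $2\delta\,(\int\chi^2e(z,-th)\,dz)^{1/2}+C\delta^2\tau^2$. Averaging \eqref{key} over $|h|=\tau$ and using Jensen's inequality, we find
\begin{equation}\label{gron}
G(\tau)^2\le C\delta^2\tau^4+C\delta\tau^2\int_0^1G(t\tau)\,dt .
\end{equation}

\emph{Step 4: absorption.} The trivial bound gives $G(\tau)\le C\|\chi\|_{L^2}\tau$. So for $\epsilon>0$ the number
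\[
L_\epsilon:=\sup_\tau\frac{G(\tau)}{\tau(\tau+\epsilon)}
\]
is finite, the supremum being over all admissible $\tau$. Dividing \eqref{gron} by $\tau^2(\tau+\epsilon)^2$ gives $L_\epsilon^2\le C\delta^2+C\delta L_\epsilon$. Hence $L_\epsilon\le C\delta$, and we let $\epsilon\to0$.
\end{proof}

Fix a smooth $\Theta\ge0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. For $0<r<R$, polar coordinates show that
\begin{equation}\label{log}
\chi(z)=\Theta\Bigl(\frac{\log(|z|/r)}{\log(R/r)}\Bigr)\quad\text{satisfies}\quad\int\bigl(|\nabla\chi|^2+|\Delta(\chi^2)|\bigr)\le\frac C{\log(R/r)} .
\end{equation}

\begin{cor}[Entire solutions are quadratic or massless]\label{liouville}
If \eqref{const} holds on $D=\R^2$, then either $\rho=0$ a.e., or every $w_i$ is a quadratic polynomial.
\end{cor}

\begin{proof}
Use \eqref{log} in Proposition \ref{energy} and let $R\to\infty$. It follows that $e(z,h)=0$ for a.e. $(z,h)$. If $\rho>0$ on a set of positive measure, Fubini's theorem provides a point $z$ at which all $X_i(z)$ are positive definite and $e(z,\cdot)=0$ a.e. Then $R_i(z,h)=0$ for a.e. $h$, and hence for all $h$. So $\nabla w_i$ is affine.
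\end{proof}

We next show that solutions close to nondegenerate quadratics are regular. For $\varphi\in C^{1,1}$, a constant symmetric matrix $A$ and a test function $\zeta$, the divergence structure of the determinant gives
\begin{align}
\int\zeta\,[\det(A+D^2\varphi)-\det A]&=-\int\cof(A+\tfrac12D^2\varphi)\nabla\varphi\cdot\nabla\zeta\label{weak1}\\
&=\int\varphi\,\cof A:D^2\zeta-\frac12\int\cof D^2\zeta\,\nabla\varphi\cdot\nabla\varphi .\label{weak2}
\end{align}
In \eqref{weak1}, $\zeta$ may be any compactly supported Lipschitz function.

\begin{lem}[Improvement of flatness]\label{step}
For each $\Lambda\ge1$ there are $\theta,\delta\in(0,\frac14)$ and $C_0$, depending only on $\Lambda,N,\alpha$, with the following property. Let $\Lambda^{-1}I\le A_i\le\Lambda I$, $\Lambda^{-1}\le\kappa_i\le\Lambda$ and $0<\epsilon\le\delta$. Suppose $\varphi=(\varphi_i)\in C^{1,1}(B_1)$ and $\varrho\in L^\infty(B_1)$ satisfy $\|\varphi\|_{L^2(B_1)}\le\epsilon$ and, a.e.,
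\begin{gather*}
-\tfrac32A_i\le D^2\varphi_i\le\Lambda I,\qquad|\kappa_i\det(A_i+D^2\varphi_i)-\varrho|\le\delta\epsilon,\\
\textstyle\sum_i\varphi_i\le0,\qquad\varrho\sum_i\varphi_i=0 .
\end{gather*}
Then there are quadratic polynomials $T_i$ with $\sum_iT_i=0$, $|D^2T_i|\le C_0\epsilon$ and
\[
\theta^{-3}\|\varphi-T\|_{L^2(B_\theta)}\le\theta^\alpha\epsilon .
\]
\end{lem}

\begin{proof}
Constants $C$ depend only on $\Lambda$ and $N$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $d_i=\kappa_i\det A_i$. Since $D^2\varphi_i$ is bounded, integration by parts gives $\int\chi^2|\nabla\varphi_i|^2\le C\epsilon$. Take a fixed $\zeta\in C_c^\infty(B_{1/2})$ of integral one in \eqref{weak2}. This yields $|d_i-\int\zeta\varrho|\le C\epsilon$, and so $|d_i-d_1|\le C\epsilon$.

Next take $\zeta=\chi^2\varphi_i$ in \eqref{weak1}, multiply by $\kappa_i$ and sum. The left-hand side becomes
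\[
\int\chi^2(\varrho-d_1)\sum_i\varphi_i+O(\epsilon^2)=d_1\int\chi^2\Bigl|\sum_i\varphi_i\Bigr|+O(\epsilon^2).
\]
The matrices $\cof(A_i+\frac12D^2\varphi_i)$ lie between $I/(4\Lambda)$ and $2\Lambda I$. Young's inequality therefore gives
\begin{equation}\label{cacc}
\int_{B_{1/2}}\Bigl(|\nabla\varphi|^2+\Bigl|\sum_i\varphi_i\Bigr|\Bigr)\le C\epsilon^2 .
\end{equation}

Consider any sequence of data satisfying the hypotheses with $\delta\to0$. Along a subsequence, $A_i$ and $\kappa_i$ converge, and $(d_i-d_1)/\epsilon\to b_i$ with $|b_i|\le C$. By \eqref{cacc} we may also assume $\varphi/\epsilon\to W$ in $L^2(B_{1/2})$ and weakly in $H^1(B_{1/2})$, with $\sum_iW_i=0$. Take $\zeta_i\in C_c^\infty(B_{1/2})$ with $\sum_i\zeta_i=0$ in \eqref{weak2}, multiply by $\kappa_i/\epsilon$ and sum. The function $\varrho$ drops out, and the quadratic terms vanish in the limit by \eqref{cacc}. Thus
\[
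\sum_i\kappa_i\int\cof A_i\,\nabla W_i\cdot\nabla\zeta_i=\sum_ib_i\int\zeta_i .
\]
This is a strongly elliptic system with constant coefficients, for a map into the subspace $\{\sum_iW_i=0\}$ of $\R^N$. Hence $\|W\|_{C^3(B_{1/4})}\le C$.

The second-order Taylor polynomial $\hat T$ of $W$ at $0$ therefore satisfies $\sum_i\hat T_i=0$, $|D^2\hat T_i|\le C_0$ and $\theta^{-3}\|W-\hat T\|_{L^2(B_\theta)}\le C_1\theta$. Here $C_0$ and $C_1$ depend only on $\Lambda$ and $N$. Fix $\theta$ with $C_1\theta\le\theta^\alpha/2$. Then $T=\epsilon\hat T$ satisfies the conclusion far along the subsequence. So the lemma cannot fail for arbitrarily small $\delta$.
\end{proof}

From now on we work with a system general enough to cover Section \ref{sec:costs}. On an open set $D\subset\R^2$, let $\psi_i\in C^{1,1}_\loc$, let $g_i\in C^\alpha_\loc$ be positive, and let $H_i\in C^\alpha_\loc$ be symmetric matrix fields. We assume that, a.e.,
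\begin{equation}\label{local}
X_i:=D^2\psi_i+H_i\ge0,\qquad g_i\det X_i=\rho,\qquad\sum_i\psi_i\le0,\qquad\rho\sum_i\psi_i=0 .
\end{equation}

\begin{lem}[Flat solutions are regular]\label{flat}
Assume \eqref{local}. For each compact $F\subset D$ and $\Lambda\ge1$ there are $\epsilon_1>0$ and $C$ with the following property. Let $z_0\in F$ and $B_r(z_0)\subset D$. Let $Q_i$ be quadratic polynomials with $\sum_iQ_i=0$ and $\Lambda^{-1}I\le D^2Q_i+H_i(z_0)\le\Lambda I$. If
\[
\epsilon:=r^\alpha+r^{-2}\max_i\|\psi_i-Q_i\|_{L^\infty(B_r(z_0))}\le\epsilon_1,
\]
then $\psi_i\in C^{2,\alpha}_\loc(B_{r/2}(z_0))$ and $|D^2\psi_i-D^2Q_i|\le C\epsilon$ there.
\end{lem}

\begin{proof}
For small $\epsilon_1$, all balls below lie in a fixed compact subset of $D$. We use Lemma \ref{step} with a constant $\Lambda'\ge2\Lambda$ that also accounts for the bounds on $D^2\psi_i$, $H_i$, $g_i$ and $1/g_i$ on that set. Fix $z\in B_{r/2}(z_0)$. Put $r_k=\theta^kr/2$ and $\epsilon_k=C_*\theta^{k\alpha}\epsilon$, with $C_*$ large and then $\epsilon_1$ small. Starting from $Q^0=Q$, we construct quadratics $Q^k$ with $\sum_iQ_i^k=0$ and
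\[
r_k^{-3}\|\psi-Q^k\|_{L^2(B_{r_k}(z))}\le\epsilon_k,\qquad|D^2Q_i^{k+1}-D^2Q_i^k|\le C_0\epsilon_k .
\]
The first bound holds for $k=0$ if $C_*$ is large. Given $Q^0,\dots,Q^k$, set
\begin{gather*}
\varphi(y)=r_k^{-2}(\psi-Q^k)(z+r_ky),\qquad\varrho(y)=\rho(z+r_ky),\\
A_i=D^2Q_i^k+H_i(z),\qquad\kappa_i=g_i(z).
\end{gather*}
Since $\sum_k\epsilon_k\le CC_*\epsilon_1$ is small, the eigenvalues of $A_i$ lie in $[1/(2\Lambda),2\Lambda]$. Moreover $A_i+D^2\varphi_i=X_i(z+r_ky)+O(r_k^\alpha)$. Hence $D^2\varphi_i\ge-\frac32A_i$, and
\[
|\kappa_i\det(A_i+D^2\varphi_i)-\varrho|\le Cr_k^\alpha\le\delta\epsilon_k
\]
once $C_*\ge C/\delta$. Lemma \ref{step} applies with $\epsilon_k$, and we set $Q^{k+1}=Q^k+r_k^2T((\cdot-z)/r_k)$.

These bounds are uniform in $z$. Campanato's characterization of H\"older spaces \cite{Cam} gives $\psi\in C^{2,\alpha}_\loc$, with $D^2\psi(z)=\lim_kD^2Q^k$.
\end{proof}

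Write $\rho_r(z)$ for the mean of $\rho$ over $B_r(z)$. The Liouville theorem allows us to drop the flatness assumption.

\begin{prop}[Regularity where the obstacle is inactive]\label{localthm}
Assume \eqref{local}, and let $Z:=\{\sum_i\psi_i<0\}$.
\begin{enumerate}
\item[(i)] If $Z=\emptyset$, then $\rho$ has a continuous representative, and $\psi_i\in C^{2,\alpha}_\loc(\{\rho>0\})$.
\item[(ii)] If $Z$ has Lebesgue density zero at $z\in D$ and $\limsup_{r\to0}\rho_r(z)>0$, then $\rho>0$ a.e. near $z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: blow-up.} Suppose $z_k\notin Z$, $z_k\to z_\infty\in D$, $r_k\to0$, and
\[
\rho_{r_k}(z_k)\to\ell>0,\qquad r_k^{-2}|Z\cap B_{Rr_k}(z_k)|\to0\quad\text{for every }R.
\]
We claim that, along a subsequence,
\begin{equation}\label{claim}
\psi\in C^{2,\alpha}_\loc(B_{r_k/2}(z_k))\qquad\text{and}\qquad\sup_{B_{r_k/2}(z_k)}|g_1\det X_1-\ell|\to0 .
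\end{equation}
Let $l_i^k$ be the tangent plane of $\psi_i$ at $z_k$. Then $\sum_il_i^k=0$, because $\sum_i\psi_i$ attains its maximum $0$ at $z_k$. The functions
\[
w_i^k(y):=r_k^{-2}(\psi_i-l_i^k)(z_k+r_ky)+\tfrac12H_i(z_k)y\cdot y
\]
have bounded Hessians, and $D^2w_i^k-X_i(z_k+r_k\,\cdot)\to0$ in $L^\infty_\loc$. A subsequence converges in $C^1_\loc(\R^2)$ to convex functions $w_i\in C^{1,1}(\R^2)$. The assumption on $Z$ gives
\[
\sum_iw_i=\tfrac12By\cdot y,\qquad B:=\sum_iH_i(z_\infty).
\]
By \eqref{weak2} with $A=0$, we have $\det D^2w_i^k\rightharpoonup\det D^2w_i$ weakly-$*$ in $L^\infty_\loc$. So the functions $g_i(z_\infty)\det D^2w_i$ all equal the weak-$*$ limit of $\rho(z_k+r_k\,\cdot)$, whose mean over $B_1$ is $\ell>0$. Since $B\ge D^2w_1\ge0$, it follows that $B>0$.

After a linear change of variables, Corollary \ref{liouville} gives $w_i=\frac12A_iy\cdot y$, where $\sum_iA_i=B$ and $g_i(z_\infty)\det A_i=\ell$. In particular $A_i>0$. Now apply Lemma \ref{flat} on $B_{r_k}(z_k)$ with
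\[
Q_i(z)=l_i^k(z)+\tfrac12\bigl(A_i-H_i(z_\infty)\bigr)(z-z_k)\cdot(z-z_k).
\]
The corresponding $\epsilon$ tends to zero, which proves \eqref{claim}. Taking $z_k=z$ proves (ii); note that $z\notin Z$, because $Z$ is open.

\emph{Step 2: propagation to a uniform scale.} Let $Z=\emptyset$, and fix a compact $F\subset D$ and $\sigma>0$. Arguing by contradiction with Step 1, we obtain $r_0>0$ with the following property. If $z\in F$, $r\le r_0$ and $\rho_r(z)\ge\sigma$, then
\begin{equation}\label{uniform}
\psi\in C^{2,\alpha}_\loc(B_{r/2}(z)),\qquad|g_1\det X_1-\rho_r(z)|\le\sigma/2\quad\text{on }B_{r/2}(z).
\end{equation}
Suppose $z\in F$ and $\lim_{r\to0}\rho_r(z)\ge2\sigma$. If $\rho_r(z)=\sigma$ for some $r\le r_0$, then \eqref{uniform} bounds this limit by $3\sigma/2$, which is absurd. Since $r\mapsto\rho_r(z)$ is continuous, $\rho_{r_0}(z)>\sigma$. Thus $\psi\in C^{2,\alpha}_\loc(B_{r_0/2}(z))$, with a radius that depends on $F$ and $\sigma$ but not on $z$.

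\emph{Step 3: continuity.} Let $O$ be the open set of points near which $\psi$ is $C^{2,\alpha}$ and $\det X_1>0$. By Step 2, $O$ contains every Lebesgue point of $\rho$ with positive value. We may therefore take $\rho=g_1\det X_1$ on $O$ and $\rho=0$ on $D\setminus O$. This function is continuous on $O$.

Suppose $z_k\to z\in D$ and $\rho(z_k)\ge2\sigma>0$. Apply Step 2 with $F$ a compact neighborhood of $z$. For large $k$ we have $z\in B_{r_0/2}(z_k)$. So $\psi$ is $C^{2,\alpha}$ near $z$, and $g_1\det X_1(z)\ge2\sigma$. Hence $z\in O$. This shows that $\rho$ tends to zero at every point of $D\setminus O$, and proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By \eqref{obstacle} and Lemma \ref{pde}, the system \eqref{local} holds on the set $D$ of that lemma, with
\[
\psi_i=\lambda_i\bigl(v_i-\tfrac12|z|^2\bigr),\qquad H_i=\lambda_iI,\qquad g_i=\lambda_i^{-2}f_i(\nabla v_i).
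\]
Here $g_i\in C^\alpha_\loc$, because $\nabla v_i$ is locally Lipschitz with values in $\overline{U_i}$. Also $Z\cap K=\emptyset$.

A point $z$ as in (b) belongs to $D$. If both alternatives in (b) failed, Proposition \ref{localthm}(ii) would place $z$ in the interior of $K$. This proves (b). Proposition \ref{localthm}(i), applied on $\Omega$, proves (a) for $k=0$.

Let $k\ge1$. On $\mathcal R$, the map $\nabla v_i$ is a local diffeomorphism into $\overline{U_i}$, so it takes values in $U_i$. For $i<N$,
\begin{equation}\label{logsys}
\log\det D^2v_i-\log\det D^2v_N=\log f_N(\nabla v_N)-\log f_i(\nabla v_i),
\end{equation}
and the right-hand side is $C^{1,\alpha}_\loc$. Eliminate $v_N$ using $\sum_i\lambda_iv_i=|z|^2/2$, multiply the $i$-th equation by $\lambda_i$, and take difference quotients. The difference quotients of $v_1,\dots,v_{N-1}$ solve a linear system whose coefficients and right-hand side are locally bounded in $C^\alpha$, uniformly in the increment. Its principal symbol is the matrix
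\[
\lambda_i\,a_i(\xi)\,\delta_{ij}+\frac{\lambda_i\lambda_j}{\lambda_N}\,a_N(\xi)\qquad(i,j<N),
\]
where the quadratic forms $a_i$, being averages of inverse Hessians, are uniformly positive. This matrix is positive definite for $\xi\neq0$. The interior Schauder estimates for elliptic systems \cite{DN} therefore bound the difference quotients in $C^{2,\alpha}_\loc$, so $v_i\in C^{3,\alpha}_\loc$. Differentiating \eqref{logsys} and repeating the argument gives $v_i\in C^{k+2,\alpha}_\loc(\mathcal R)$. Then $\rho\in C^{k,\alpha}_\loc(\mathcal R)$ by \eqref{system}.
\end{proof}

\subsection{Locating the singular set}

\begin{proof}[Proof of Corollary \ref{sing}]
If $u_i$ is $C^2$ near $x$, then $\M u_i$ has a bounded density near $x$. In that case Theorem \ref{phantom} shows that, near $x$, the singular measure $m_i$ vanishes and $J_i$ is bounded. So both sets on the right lie in $\Sigma_i$.

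Now let $x\in U_i\setminus\spt m_i$, and choose an open disc $B\subset U_i$ about $x$ with $m_i(B)=0$. By Lemma \ref{pde}, $\p u_i(B)=(\nabla v_i|_{D_i})^{-1}(B)$ is open. It meets $\{\rho=0\}$ in a set of measure $m_i(B)=0$, so it lies in $\Omega$. Theorem \ref{main} now leaves two cases.

Suppose first that $\rho(z)>0$ for some $z\in\p u_i(x)$. Then every $\nabla v_j$ is a $C^{1,\alpha}$ diffeomorphism near $z$. Hence $u_i$ is $C^{2,\alpha}$ near $x$, and $\nabla u_i$ and $\nabla v_j\circ\nabla u_i$ are $C^{1,\alpha}$ diffeomorphisms there.

Otherwise $\rho$ vanishes on the compact set $\p u_i(x)\subset\Omega$. Continuity of $\rho$ and upper semicontinuity of $\p u_i$ then give $\rho(\nabla u_i(x'))\to0$ as $x'\to x$. Thus $J_i(x')\to\infty$. All the assertions follow.
\end{proof}

\section{Continuity does not depend on the cost}\label{sec:costs}

Let $c_i\in C^3(\R^2\times\R^2)$ satisfy $\det D^2_{xz}c_i\ne0$. Assume that the maps $x\mapsto D_zc_i(x,z)$ and $z\mapsto D_xc_i(x,z)$ are injective, for each $z$ and each $x$ respectively. Let $\mathcal T_i(\mu_i,\nu)$ denote the optimal transport cost for $c_i$.

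\begin{thm}[Continuity for twisted nondegenerate costs]\label{costs}
Assume \eqref{data}, and let $Y\subset\R^2$ be compact. Let $\nu$ minimize $\sum_i\lambda_i\mathcal T_i(\mu_i,\nu)$ among probability measures on $Y$. Then $\nu$ has a continuous density on the interior $\Omega$ of its support. Where this density is positive it is $C^\alpha_\loc$, and the optimal maps from $\nu$ to the $\mu_i$ are $C^{1,\alpha}_\loc$.
\end{thm}

\begin{proof}
The duality theory of \cite{CE} provides $\phi_i\in C(Y)$ with $\sum_i\lambda_i\phi_i=0$ such that
\[
a_i(x):=\min_{z\in Y}\{c_i(x,z)-\phi_i(z)\}
\]
satisfies $a_i(x)+\phi_i(z)=c_i(x,z)$ on the support of every optimal plan between $\mu_i$ and $\nu$. On $\Omega$ we thus have
\[
\phi_i(z)=\min_{x\in\overline{U_i}}\{c_i(x,z)-a_i(x)\}.
\]
So each $\phi_i$ is locally semiconcave on $\Omega$. As $\sum_i\lambda_i\phi_i=0$, it is also locally semiconvex, and hence $C^{1,1}_\loc$.

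A minimizer $x$ in the last formula satisfies $D_zc_i(x,z)=\nabla\phi_i(z)$. The map $(x,z)\mapsto(D_zc_i(x,z),z)$ is a $C^2$ diffeomorphism onto its image. So the minimizer $x=T_i(z)$ is unique and locally Lipschitz in $z$. Put
\[
\psi_i=-\lambda_i\phi_i,\qquad H_i=\lambda_iD^2_{zz}c_i(T_i(z),z),\qquad g_i=\frac{f_i(T_i(z))}{\lambda_i^2\,|\det D^2_{xz}c_i(T_i(z),z)|}.
\]
The function $c_i(T_i(z),\cdot)-\phi_i$ has a minimum at $z$, so $X_i=D^2\psi_i+H_i\ge0$ a.e. Differentiating the equation for $T_i$ gives $f_i(T_i)|\det DT_i|=g_i\det X_i$ a.e.

The locally Lipschitz function $a_i$ is differentiable a.e. At such points the minimizer defining $a_i(x)$ is unique, by the injectivity of $z\mapsto D_xc_i(x,z)$. As in Lemma \ref{pde}, it follows that
\[
\nu(E)=\mu_i(T_i(E))=\int_Eg_i\det X_i\qquad\text{for Borel }E\subset\Omega .
\]
Hence \eqref{local} holds on $\Omega$ with $Z=\emptyset$, and Proposition \ref{localthm}(i) applies.
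\end{proof}

\section{Two Explicit Examples}\label{examples}

In the first example the singular set consists of phantom mass.

\begin{ex}
Take $N=2$ and the uniform measures on Caffarelli's domains \cite{Caf},
\[
U_1=B_1,\qquad U_2=(B_1^++e_1)\cup(B_1^--e_1),
\]
where $B_1^\pm=B_1\cap\{\pm x_1>0\}$. The barycenter is uniform on $(B_1^++\lambda_2e_1)\cup(B_1^--\lambda_2e_1)$, so its density jumps across $\p K$. Up to a constant, $u_1=\frac12|x|^2+\lambda_2|x_1|$ in $U_1$. Thus $J_1\equiv1$, while $m_1$ is $2\lambda_2$ times arclength on the vertical diameter. This diameter is $\Sigma_1$.
\end{ex}

In the second there is no phantom mass at all, but the maps are still singular.

\begin{ex}
Take $N=3$ and $\lambda_i=\frac13$. Let $(s_i,t_i)$ be the coordinates of $z$ in the standard frame rotated by $2\pi i/3$. On the closed disc $B$ of radius $\frac18$ about the origin, define
\[
v_i=s_i^2+6s_i^2t_i^2+t_i^4-3s_i^4 .
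\]
The means over $i$ of $s_i^2$, $s_i^4$, $t_i^4$ and $s_i^2t_i^2$ are $\frac12|z|^2$, $\frac38|z|^4$, $\frac38|z|^4$ and $\frac18|z|^4$. Hence $\sum_i\lambda_iv_i=\frac12|z|^2$. Also
\[
\det D^2v_i=24|z|^2\gamma_i,\qquad\gamma_i:=1+6t_i^2-18s_i^2-24\,s_i^2t_i^2/|z|^2 .
\]
On $B$, the function $\gamma_i$ is Lipschitz and at least $\frac12$, and $0<\Delta v_i<3$. So $4|z|^2I\le D^2v_i\le3I$. Integrating along segments gives $|z-z'|^3\le3|\nabla v_i(z)-\nabla v_i(z')|$.

Let $\nu$ be the probability measure with density $\rho=c|z|^2$ on $B_{1/24}$, and let $\mu_i=(\nabla v_i)_\#\nu$. Then $U_i=\nabla v_i(B_{1/24})\subset B$ is a smooth Jordan domain, and $f_i(\nabla v_i)=c/(24\gamma_i)$. Thus \eqref{data} holds with $\alpha=\frac13$.

To see that $\nu$ is the barycenter, note that projection onto $B$ does not increase any $W_2(\mu_i,\cdot)$. So it suffices to consider competitors supported in $B$. With $u_i=(v_i|_B)^*$, we have
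\[
\tfrac12|x-z|^2\ge\bigl(\tfrac12|x|^2-u_i(x)\bigr)+\bigl(\tfrac12|z|^2-v_i(z)\bigr)\qquad(z\in B),
\]
with equality when $x=\nabla v_i(z)$. Integrating and summing with weights $\lambda_i$ gives a lower bound that is independent of the competitor and is attained by $\nu$.

Here $\rho$ vanishes at the interior point $0$ of its support. Moreover $m_i=0$, and $J_i(x)\to\infty$ as $x\to0$. So $\Sigma_i=\{0\}$.
\end{ex}

\section{A Gradient Bound for Barycenters of Shapes}\label{sec:sobolev}

\begin{proof}[Proof of Theorem \ref{sobolev}]
The functions $w_i=\lambda_iv_i$ satisfy \eqref{const} on $\Omega$, with $\kappa_i=(\lambda_i^2|U_i|)^{-1}$. By Theorem \ref{main} they are smooth on $\mathcal R$. Fix $z\in\mathcal R$, and choose orthonormal coordinates in which $X_1(z)=\operatorname{diag}(a,b)$, where $0<a,b\le1$. Writing $w=w_1$, Taylor's formula gives
\begin{align*}
\liminf_{\tau\to0}\tau^{-4}\fint_{|h|=\tau}e(z,h)\,dh
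&\ge\frac{\kappa_1}4\fint_{|\omega|=1}\bigl[b\,(\p_{\omega\omega}\p_1w)^2+a\,(\p_{\omega\omega}\p_2w)^2\bigr]d\omega\\
&\ge c\,\kappa_1\bigl(b\,|D^2\p_1w|^2+a\,|D^2\p_2w|^2\bigr),
\end{align*}
with $c>0$ an absolute constant. At the same point, $\nabla\rho=\kappa_1(b\,\nabla\p_{11}w+a\,\nabla\p_{22}w)$. Since $a,b\le1$, the last displayed expression is at least $c\,|\nabla\rho|^2/(2\kappa_1)$. Fatou's lemma and Proposition \ref{energy} now give
\[
\int_{\mathcal R}\chi^2|\nabla\rho|^2\le C\int\bigl(|\nabla\chi|^2+|\Delta(\chi^2)|\bigr)\qquad(0\le\chi\in C_c^\infty(\Omega)).
\]

Because $\rho$ is continuous on $\Omega$ and vanishes off $\mathcal R$, each function $(\rho-\epsilon)_+$ with $\epsilon>0$ is locally Lipschitz on $\Omega$. Its gradient is $1_{\{\rho>\epsilon\}}\nabla\rho$. Letting $\epsilon\to0$ shows that $\rho\in H^1_\loc(\Omega)$, with gradient $1_{\mathcal R}\nabla\rho$. The stated bound follows by taking a translate of the cutoff \eqref{log}.
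\end{proof}

\section{Future Directions}\label{future}

Our results leave the following questions open.
\begin{itemize}
\item \textbf{Higher dimensions:} Is the density continuous on $\Omega$ in $\R^n$ for $n\ge3$? Both the area identity and the logarithmic cutoff are planar. A first step would be to decide whether Corollary \ref{liouville} holds in $\R^3$.
\item \textbf{Modulus of continuity at zeros:} Is $\rho$ H\"older continuous across $\{\rho=0\}\cap\Omega$? The massless alternative in Corollary \ref{liouville} contains many nonquadratic solutions, such as $w_1=\phi(z_1)$, $w_2=\frac12z_1^2-\phi(z_1)$, $w_3=\frac12z_2^2$ with $0\le\phi''\le1$. An iteration at zeros would have to take these into account.
\item \textbf{Sobolev bounds for nonuniform marginals:} Does $\rho$ belong to $H^1_\loc(\Omega)$ for all smooth positive densities? One could try replacing $S$ in Lemma \ref{area} by the signed $\mu_i$-mass cut off by the chord.
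\end{itemize}

\end{document}
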